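\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{rem}[prop]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\Ia}{\mathcal{I}}
\newcommand{\Oa}{\mathcal{O}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A note on Anosov geodesic flows and conjugate points in infinite volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Klingenberg and Ma\~n\'e proved that a complete manifold of finite volume with Anosov geodesic flow has no conjugate points. Their arguments depend on recurrence, which is not available in infinite volume. We prove a local form of their theorem: a geodesic segment has no interior conjugate points if the Anosov splitting is regular on two balls of explicit radius around its endpoints, whatever the geometry in between. It follows that a complete manifold whose Anosov bundles are uniformly continuous and uniformly transverse has no conjugate points, with no assumption on its dimension, volume or curvature. The same holds for Anosov geodesic flows whose curvature tensor and its derivative grow slowly, so that the curvature may be unbounded above and below. We also remove two of the three additional hypotheses of a theorem of Knieper. The proofs combine a product formula for Riccati equations with a maximum principle for a Maslov-type level function. Ma\~n\'e's conjecture, which assumes only a lower curvature bound, is proved here under an additional equicontinuity condition and not in full.

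\medskip
\noindent\emph{Keywords}: Anosov geodesic flows, conjugate points, matrix Riccati equations, Gramian matrix, Maslov index, non-compact manifolds.

\medskip
\noindent\emph{Mathematics Subject Classification}: Primary: 37D40, 53C22; Secondary: 37D20, 53D12, 34C10.
\end{abstract}

\section{Introduction}

Conjugate points link the geometry of a Riemannian manifold to the dynamics of its geodesic flow. We refer to the book~\cite{paternain} and the survey~\cite{knieper-1} for general accounts. Klingenberg~\cite{klingenberg} proved that a closed manifold with Anosov geodesic flow has no conjugate points (see~\cite{assouline} for a recent treatment). Using the Maslov index, Ma\~n\'e~\cite{mane} extended this theorem to complete manifolds of finite volume.

Here we study manifolds of infinite volume. Ma\~n\'e also asserted in~\cite{mane} that the theorem holds for every complete manifold with curvature bounded below. Knieper~\cite{knieper-1} found a mistake in the proof, and the assertion became a conjecture. In answer to a question raised by the work~\cite{ggsu} on boundary rigidity, Knieper~\cite{knieper-2} proved it under three further hypotheses: geodesics escape to infinity locally uniformly, short segments based outside a compact set have no conjugate points, and at least one geodesic has no conjugate points. The preprint~\cite{melo} of Melo and Roma\~na announces a solution of the conjecture. The theorems in its revised version cover surfaces with curvature bounded below, and higher dimensions under a two-sided curvature bound, which the authors remark can be weakened. All of these statements in infinite volume assume a lower curvature bound.

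We show that Klingenberg's theorem has a local form that needs neither recurrence nor a curvature bound (Theorem~\ref{theo-1}). Three global results follow. First, uniformly continuous and uniformly transverse Anosov bundles exclude conjugate points on every complete manifold (Theorem~\ref{theo-2}(a)). Second, the curvature may be allowed to grow slowly in both directions (Corollary~\ref{cor-growth}). These two statements go outside the scope of Ma\~n\'e's conjecture. Third, only the second of Knieper's three hypotheses is needed (Theorem~\ref{theo-2}(c)).

We do not prove the conjecture in full. Under a lower curvature bound we also ask that the unstable bundle be equicontinuous on the unit tangent spheres (Theorem~\ref{theo-2}(b)). In particular our results do not contain those of~\cite{melo}, where no derivative of the curvature is controlled. We make no use of that preprint.

Counting the intersections of an invariant Lagrangian bundle with the vertical is Ma\~n\'e's idea. We normalise this count by time reversal, so that it becomes a function on the unit tangent bundle which can be computed on a single fibre. Near a maximum of this function there is a large expanding cone of geodesics without conjugate points. A shortest path across the cone first runs against these geodesics and then along them, and this forces the maximum to be zero.

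The remainder of this section fixes the notation and states the results. Section~\ref{sec-prelim} collects some facts on Riccati equations. The level function is constructed in section~\ref{sec-level}, and Theorem~\ref{theo-1} is proved in section~\ref{sec-max}. Section~\ref{sec-unif} contains the proofs of Theorem~\ref{theo-2} and Corollary~\ref{cor-growth}.

\subsection{Anosov geodesic flows}

Throughout, $M$ is a smooth, complete, connected Riemannian manifold of dimension $n\geq 2$, with curvature tensor $R$, and $B(x,r)$ is a closed ball. We write $SM$ for the unit tangent bundle, $\gamma_v$ for the geodesic with initial velocity $v$, and $\phi_t$ for the geodesic flow. For $v\in S_xM$ we regard $T_vSM$ as a subspace of $T_xM\oplus T_xM$, with the Sasaki norm and the symplectic form
$$
\Vert(a,b)\Vert^2=|a|^2+|b|^2,\qquad
\omega\big((a_1,b_1),(a_2,b_2)\big)=\langle a_1,b_2\rangle-\langle b_1,a_2\rangle .
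$$
The differential $d\phi_t$ maps $(J(0),J'(0))$ to $(J(t),J'(t))$, where $J$ is a Jacobi field along $\gamma_v$. It preserves $\omega$ and the bundle $N_v:=v^{\perp}\oplus v^{\perp}$. We always use parallel frames, in which the Jacobi equation reads $J''+R_v(t)J=0$ with $R_v(t)$ symmetric.

We assume throughout that the flow is \emph{Anosov}. This means that $TSM$ is the direct sum of the flow direction and two invariant bundles $E^s$ and $E^u$, and that for some $C\geq 1$ and $\lambda>0$ we have
\begin{equation}\label{anosov}
\Vert d\phi_t|_{E^s}\Vert\leq Ce^{-\lambda t}\quad\mbox{and}\quad
\Vert d\phi_{-t}|_{E^u}\Vert\leq Ce^{-\lambda t}\qquad (t\geq 0).
\end{equation}

\subsection{Regularity of the splitting}

We define the slope of the unstable space and the set where it is infinite by
$$
\rho(v):=\sup\left\{\frac{\Vert(a,b)\Vert}{|a|}~:~0\neq (a,b)\in E^u(v)\right\}\in[1,\infty],
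\qquad
\Sigma:=\{v\in SM~:~\rho(v)=\infty\}.
$$
For $v\in S_xM$, let $\Pi(v)$ be the orthogonal projection of $T_xM\oplus T_xM$ onto $E^u(v)\oplus\RR(v,0)$. Given $\tau,\kappa\geq 1$ and $0<\delta\leq 1$, we say that $x$ is \emph{$(\tau,\kappa,\delta)$-regular} if the following hold for all $v,w\in S_xM$.
\begin{enumerate}
\item[(R1)] If $\gamma_v$ has no conjugate points on $[-\tau,\tau]$, then $\rho(v)\leq\kappa$.
\item[(R2)] If $\angle(v,w)\leq\delta$, then $\Vert\Pi(v)-\Pi(w)\Vert\leq 1/(2\kappa)$.
\end{enumerate}
Condition (R1) follows from a lower curvature bound near $x$ (Lemma~\ref{lem-lower}). Condition (R2) holds at each point for some $\delta$, by continuity.

Over a subset $\Oa\subset M$, we say that $E^u$ is \emph{equicontinuous on spheres} if the maps $\Pi|_{S_xM}$, $x\in\Oa$, have a common modulus of continuity. We say that $E^u$ is \emph{uniformly continuous} if, in addition, the maps $t\mapsto\Pi(\phi_tv)$ have a common modulus of continuity along the geodesic segments in $\Oa$.

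\subsection{Statement of the main results}

\begin{theo}[Local form of Klingenberg's theorem]\label{theo-1}
There is a constant $c=c(n,C,\lambda)$ with the following property. Call $x\in M$ \emph{tame} if, for some $(\tau,\kappa,\delta)$, every point of the ball with centre $x$ and radius
\begin{equation}\label{radius}
c\left(\tau\,\delta^{-1}+\delta^{-3}\log(2\kappa/\delta)\right)
\end{equation}
is $(\tau,\kappa,\delta)$-regular.
\begin{enumerate}
\item[(i)] A geodesic segment with tame endpoints has no pair of conjugate points in its interior.
\item[(ii)] If all points outside a set of finite volume are tame, then $M$ has no conjugate points.
\end{enumerate}
\end{theo}

The parameters $(\tau,\kappa,\delta)$ may differ from one tame point to another. Keeping them fixed gives our second result.

\begin{theo}\label{theo-2}
Let $Z\subset M$ be a closed set, possibly empty, whose $r$-neighbourhood has finite volume for every $r$. Assume that one of the following conditions holds over $M\setminus Z$.
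\begin{enumerate}
\item[(a)] The bundle $E^u$ is uniformly continuous, and the angle between $E^s$ and $E^u$ is bounded away from zero.
\item[(b)] The sectional curvature is bounded below, and $E^u$ is equicontinuous on spheres.
\item[(c)] The sectional curvature is bounded below, and no geodesic segment contained in $M\setminus Z$ has conjugate points.
\end{enumerate}
Then $M$ has no conjugate points.
\end{theo}

The choice $Z=M$ recovers the theorems of Klingenberg and Ma\~n\'e on Anosov flows in finite volume. By Lemmas~1 and~3 of~\cite{knieper-2}, a lower curvature bound and the second of Knieper's hypotheses imply (c) with $Z$ compact. His other two hypotheses can therefore be dropped.

Letting the parameters degenerate slowly, we obtain a condition on the curvature alone.

\begin{cor}\label{cor-growth}
Assume that for some point $o$ and some exponents $0\leq\alpha<2$ and $0\leq\beta<1/3$ we have
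$$
\sup_{B(o,r)}|R|=O\big((\log r)^{\alpha}\big)\quad\mbox{and}\quad
\sup_{B(o,r)}|\nabla R|=O(r^{\beta})\qquad\mbox{as } r\to\infty.
$$
Then $M$ has no conjugate points.
\end{cor}

\section{Some preliminary results}\label{sec-prelim}

The first lemma is standard. We include the proof to show that no curvature bound is involved.

\begin{lem}\label{lem-basic}
The spaces $E^s(v)$ and $E^u(v)$ are Lagrangian subspaces of $N_v$ and depend continuously on $v$. In addition,
\begin{equation}\label{flip}
E^u(-v)=\{(a,-b)~:~(a,b)\in E^s(v)\}.
\end{equation}
\end{lem}
\begin{proof}
The form $\omega$ and the linear form $(a,b)\mapsto\langle a,v\rangle$ are invariant and bounded. By \eqref{anosov} they vanish on $E^s$ and on $E^u$, and counting dimensions gives the first claim. A vector with a non-zero unstable component grows exponentially. Hence $E^s(v)$ consists exactly of the vectors of $N_v$ that tend to zero in forward time, and $E^u(v)$ of those that do so in backward time. This gives \eqref{flip}. If $v_j\to v$, any limit of the spaces $E^s(v_j)$ satisfies the first inequality in \eqref{anosov}, so it equals $E^s(v)$. The same argument applies to $E^u$.
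\end{proof}

Thus $\Sigma$ is closed, and $\rho(-v)$ is the slope of $E^s(v)$. If $v\notin\Sigma$, then $E^u(v)$ is the graph of a symmetric map $U_+(v)$ of $v^\perp$, and $\rho(v)^2=1+\Vert U_+(v)\Vert^2$. If $-v\notin\Sigma$, then $E^s(v)$ is the graph of $U_-(v):=-U_+(-v)$. Along a geodesic, both maps solve the Riccati equation $U'+U^2+R_v=0$.

Let $Y_\pm$ and $A$ be the matrix solutions of the Jacobi equation on $v^\perp$ with
$$
Y_\pm(0)=I,\quad Y_\pm'(0)=U_\pm(v),\qquad A(0)=0,\quad A'(0)=I.
$$
The next formulae go back to Green~\cite{green} and Eberlein~\cite{eberlein}. For counterparts in control theory, where the Gramian is expressed through two extremal Riccati solutions in order to obtain uniform bounds, see~\cite{bishop,delmoral}.

\begin{lem}\label{lem-product}
Assume that $\phi_tv\notin\Sigma$ for $0\leq t\leq T$. On this interval we have
\begin{equation}\label{product}
A(t)=Y_+(t)\,G(t)\quad\mbox{with}\quad G(t):=\int_0^t\big(Y_+(s)^{\top}Y_+(s)\big)^{-1}ds,
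\end{equation}
and $\gamma_v$ has no conjugate points. If also $-v\notin\Sigma$, then
\begin{equation}\label{duality}
A(t)\big(U_+(v)-U_-(v)\big)=Y_+(t)-Y_-(t).
\end{equation}
\end{lem}
\begin{proof}
The matrix $Y_+$ is invertible and $Y_+'Y_+^{-1}$ is symmetric. Differentiating twice shows that $Y_+G$ solves the Jacobi equation. In each formula the two sides are therefore solutions with the same initial data. Since $G(t)>0$ for $t>0$, no time in $(0,T]$ is conjugate to $0$. The same applies after a shift of the origin.
\end{proof}

\begin{lem}\label{lem-expand}
Let $\kappa\geq1$, $\Lambda:=16C\kappa^2$ and $\lambda^{-1}\log\Lambda\leq\ell\leq T$. Assume that $\phi_tv\notin\Sigma$ for $0\leq t\leq T$, that $\rho(\pm v)\leq2\kappa$, and that $\rho(\phi_tv)\leq 2\kappa$ for $\ell\leq t\leq T$. Then $U_-(v)<U_+(v)$. In addition, for $y\in v^\perp$ and $\ell\leq s\leq t\leq T$ we have
\begin{equation}\label{expand}
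|A(t)y|\geq\Lambda^{-1}e^{\lambda(t-s)}|A(s)y|\quad\mbox{and}\quad
|A(t)y|\geq\Lambda^{-1}e^{\lambda t}|y|.
\end{equation}
\end{lem}
\begin{proof}
Set $K:=2C\kappa$ and $H:=U_+(v)-U_-(v)$. For $\ell\leq t\leq T$ and $0\leq s\leq t$, the slope bounds and \eqref{anosov} give
$$
|Y_+(s)z|\leq Ke^{-\lambda(t-s)}|Y_+(t)z|\quad\mbox{and}\quad |Y_-(t)z|\leq Ke^{-\lambda t}|z|.
$$
Since $K^2e^{-2\lambda t}\leq1/2$, it follows that
$$
|Y_-(t)z|\leq\tfrac12|Y_+(t)z|\quad\mbox{and}\quad\Vert Y_+(t)^{-1}Y_-(t)\Vert\leq\tfrac12 .
$$
By Lemma~\ref{lem-product}, the matrix $G(\ell)H=I-Y_+(\ell)^{-1}Y_-(\ell)$ has its spectrum in the open right half-plane. It is similar to $G(\ell)^{1/2}HG(\ell)^{1/2}$, so $H>0$.

Now write $y=Hz$, so that $|y|\leq4\kappa|z|$. By \eqref{duality},
$$
\tfrac12|Y_+(t)z|\leq|A(t)y|\leq\tfrac32|Y_+(t)z|\qquad(\ell\leq t\leq T).
$$
This gives \eqref{expand} with the constants $3K$ and $8K\kappa$ in place of $\Lambda$. Both are at most $\Lambda$.
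\end{proof}

\section{A level function and time reversal}\label{sec-level}

The monotonicity in (ii) below is the twist property used by Ma\~n\'e~\cite{mane}. The unitary description of Lagrangian subspaces is that of Souriau~\cite{souriau}.

\begin{prop}\label{prop-level}
There is a function $\mu:SM\to\frac12\ZZ$ with the following properties.
\begin{enumerate}
\item[(i)] It is locally constant outside $\Sigma$.
\item[(ii)] The map $t\mapsto\mu(\phi_tv)$ is non-decreasing and right-continuous. It jumps exactly at the times when $\phi_tv\in\Sigma$, and these times are isolated.
\item[(iii)] We have $|\mu(v)+\mu(-v)|\leq2n$. If $\pm v\notin\Sigma$ and $U_-(v)<U_+(v)$, then $\mu(-v)=-\mu(v)$.
\item[(iv)] Assume that {\rm (R2)} holds at $x$. Then $|\mu|\leq2n/\delta$ on $S_xM$. Moreover, for $v,w\in S_xM$,
$$
\rho(v)\leq\kappa\quad\mbox{and}\quad\angle(v,w)\leq\delta
\quad\Longrightarrow\quad
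\rho(w)\leq2\kappa\quad\mbox{and}\quad\mu(w)=\mu(v).
$$
\end{enumerate}
\end{prop}

\begin{proof}
Identify $(a,b)$ with $a+ib\in T_xM\otimes\CC$. The reflection $2\Pi(v)-I$ in a Lagrangian subspace is antilinear, so the map
$$
W(v)z:=(2\Pi(v)-I)\,\overline z
$$
is unitary. It fixes $v$ and preserves $N_v$. If $E^u(v)=\{(Xz,X'z):z\in v^\perp\}$, then on $N_v$ we have
\begin{equation}\label{W}
W(v)=(X+iX')(X-iX')^{-1}.
\end{equation}
We attach three angles to $v$.

First, write the eigenvalues of $W(v)$ on $N_v$ as $e^{2i\theta_j}$ with $-\pi/2<\theta_j\leq\pi/2$, and set $\Theta(v):=\sum_j\theta_j$. Outside $\Sigma$ we have $\Theta=\tr\arctan U_+$, which is continuous.

Second, by \eqref{flip} the restriction of $W(v)W(-v)$ to $N_v$ is the product $\sigma_u\sigma_s$ of the reflections in $E^u(v)$ and $E^s(v)$. If $\sigma_uz=\sigma_sz$, then $z+\sigma_uz\in E^u\cap E^s$ and $z-\sigma_uz\in iE^u\cap iE^s$, so $z=0$. The eigenvalues of $\sigma_u\sigma_s$ are thus of the form $e^{2i\psi_j}$ with $0<\psi_j<\pi$. The function $\Psi(v):=\sum_j\psi_j$ is continuous and even, and
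\begin{equation}\label{det}
\det W(v)\,\det W(-v)=e^{2i\Psi(v)}.
\end{equation}

Third, let $2\Delta(v)$ be the change in $\arg\det W$ along a path in $S_xM$ from $-v$ to $v$. This does not depend on the path. For $n\geq3$ the sphere is simply connected. For $n=2$ the two factors in \eqref{det} have the same degree on the circle $S_xM$, so this degree is zero. The function $\Delta$ is continuous and odd.

We have $e^{4i\Theta}=(\det W)^2=e^{2i(\Psi+\Delta)}$, and therefore
$$
\mu:=\frac1\pi\left(\Theta-\frac{\Psi+\Delta}{2}\right)\in\tfrac12\ZZ .
$$
Property (i) follows from continuity.

To prove (ii), let $X(t)$ be a matrix Jacobi solution spanning $E^u(\phi_tv)$, and assume that $\phi_{t_0}v\in\Sigma$. The polynomial $q\mapsto\det(X'(t_0)-qX(t_0))$ does not vanish at $q=i$. Hence $X'-qX$ is invertible near $t_0$ for some real $q$. The matrix $Q:=X(X'-qX)^{-1}$ is symmetric and satisfies
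$$
Q'=(I+qQ)^2+QR_vQ .
$$
The compression of $Q'(t_0)$ to the non-zero space $\ker Q(t_0)$ is the identity. The eigenvalues of $Q$ that vanish at $t_0$ therefore equal $(t-t_0)+o(t-t_0)$. By \eqref{W}, an eigenvalue $\zeta$ of $Q$ corresponds to an angle with $\tan\theta=q+1/\zeta$, and $\zeta=0$ corresponds to $\theta=\pi/2$. Thus $t_0$ is isolated, and $\Theta$ is right-continuous at $t_0$ with a jump of $\pi\dim\ker Q(t_0)$. This proves (ii).

Next, we have
$$
\pi\big(\mu(v)+\mu(-v)\big)=\Theta(v)+\Theta(-v)-\Psi(v),
$$
which gives the bound in (iii). When $\pm v\notin\Sigma$, the right-hand side is $\tr\arctan U_+-\tr\arctan U_--\Psi$. This expression defines a continuous function of the pair $(U_+,U_-)$ on the convex set $\{U_-<U_+\}$, with values in $\pi\ZZ$. At $(I,-I)$ every $\psi_j$ equals $\pi/2$, and the function vanishes. This proves (iii).

Finally, (R2) gives $\Vert W(v)-W(w)\Vert\leq1/\kappa\leq1$ when $\angle(v,w)\leq\delta$. The eigenvalues of $W(v)^{-1}W(w)$ then have arguments in $[-\pi/3,\pi/3]$. So $\arg\det W$ changes by at most $n\pi/3$ along an arc of length $\delta$, and
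$$
|\mu|\leq(n-1)+\frac{n}{12}\left\lceil\frac\pi\delta\right\rceil\leq\frac{2n}\delta .
$$
By \eqref{W}, the least singular value of $I+W(v)$ is $2/\rho(v)$. If $\rho(v)\leq\kappa$, it follows that $\rho\leq2\kappa$ on the spherical cap of radius $\delta$ around $v$. This cap is connected and avoids $\Sigma$, so $\mu$ is constant on it.
\end{proof}

\begin{lem}\label{lem-odd}
Let $\ell\geq\lambda^{-1}\log(16C\kappa^2)$. Assume that {\rm (R1)} holds along $\gamma_v([0,\ell])$ and that $\gamma_v$ has no conjugate points on $[-\tau,\ell+\tau]$. Then
$$
\rho(\pm v)\leq\kappa\quad\mbox{and}\quad\mu(-v)=-\mu(v).
$$
When $\ell>\tau$, the assumption on conjugate points holds if $\mu(\phi_tv)$ is constant for $-\ell\leq t\leq2\ell$.
\end{lem}
\begin{proof}
By (R1) we have $\rho(\pm\phi_tv)\leq\kappa$ for $0\leq t\leq\ell$. Lemma~\ref{lem-expand} with $T=\ell$ gives $U_-(v)<U_+(v)$, and Proposition~\ref{prop-level}(iii) applies. If $\mu(\phi_tv)$ is constant on $[-\ell,2\ell]$, then the orbit avoids $\Sigma$ on $(-\ell,2\ell]$, and we use Lemma~\ref{lem-product}.
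\end{proof}

\begin{lem}\label{lem-volume}
If $\mu$ vanishes on $S_xM$ for all $x$ outside a set of finite volume, then $M$ has no conjugate points.
\end{lem}
\begin{proof}
By Lemma~\ref{lem-product} it suffices to show that $\Sigma$ is empty. Suppose that it is not. By Proposition~\ref{prop-level}(i) and (ii), there are a non-empty open set $\Oa\subset SM$, a time $T>0$ and numbers $\mu_0<\mu_1$ such that $\mu=\mu_0$ on $\Oa$ and $\mu=\mu_1$ on $\phi_T\Oa$. By monotonicity, on $\phi_{jT}\Oa$ we have $\mu\geq\mu_1$ if $j\geq1$, and $\mu\leq\mu_0$ if $j\leq0$. In particular $\Oa$ is disjoint from its forward iterates, so the sets $\phi_{jT}\Oa$, $j\in\ZZ$, are pairwise disjoint. They all have the same positive Liouville measure. Since $\mu_1>0$ or $\mu_0<0$, infinitely many of them lie in $\{\mu\neq0\}$. This contradicts the assumption.
\end{proof}

\section{A maximum principle}\label{sec-max}

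Theorem~\ref{theo-1} is a consequence of the following statement.

\begin{prop}\label{prop-max}
For a suitable constant $c=c(n,C,\lambda)$ in \eqref{radius}, the function $\mu$ vanishes on $S_xM$ at every tame point $x$.
\end{prop}

\begin{proof}
Set
$$
\Lambda:=16C\kappa^2,\qquad
\ell:=4\tau+c_0\,\delta^{-2}\log(2\kappa/\delta),\qquad
b:=\lambda^{-1}\log(3\ell\Lambda/\delta),\qquad
r:=200\,n\,\ell/\delta .
$$
We have $\lambda b=\log(\ell\delta^2)+\log(48C\kappa^2\delta^{-3})$. Hence we can choose $c_0=c_0(C,\lambda)$ so that
\begin{equation}\label{choice}
16\,(2b+1)\leq\ell\,\delta^2 .
\end{equation}
In particular $\ell\geq b\geq\lambda^{-1}\log\Lambda$. With $c:=200\,n\max(4,c_0)$, every point of $B(x,r)$ is $(\tau,\kappa,\delta)$-regular. The whole argument takes place in this ball.

\medskip
\noindent\emph{Step 1. A cone on which the level is maximal.}
For $0\leq s\leq r$, let $m(s)$ be the maximum of $\mu$ over the unit vectors based in $B(x,s)$. This function is non-decreasing. By Proposition~\ref{prop-level}(iv) it takes at most $9n/\delta$ values. The interval $[r/2,r]$ contains more than $10n/\delta$ points of the form $r/2+10\ell j$ with $j\in\ZZ$. Hence there is $r_1\in[r/2,r-10\ell]$ such that
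$$
m(r_1)=m(r_1+10\ell)=:m .
$$
Choose $v_0$ based in $B(x,r_1)$ with $\mu(v_0)=m$. Along its orbit the level cannot decrease, and it cannot exceed $m$ up to time $10\ell$. So $\mu(\phi_tv_0)=m$ for $0\leq t\leq10\ell$.

Set $v:=\phi_\ell v_0$, and let $D$ be the closed spherical cap of radius $\delta$ around $v$ in its fibre. Lemma~\ref{lem-odd} gives $\rho(\pm v)\leq\kappa$. By Proposition~\ref{prop-level}(iv), every $w\in D$ satisfies $\rho(\pm w)\leq2\kappa$ and $\mu(w)=m$. These vectors are based in $B(x,r_1+\ell)$, so as before $\mu(\phi_tw)=m$ for $0\leq t\leq9\ell$. In particular these orbit segments avoid $\Sigma$. A second application of Lemma~\ref{lem-odd} gives
\begin{equation}\label{radial}
\rho(\pm\phi_tw)\leq\kappa\quad\mbox{and}\quad\mu(\pm\phi_tw)=\pm m
\qquad(w\in D,\ \ell\leq t\leq7\ell).
\end{equation}

Let $\Ca:=[\ell,7\ell]\times D$, and define $F:\Ca\to M$ by $F(t,w):=\gamma_w(t)$. By the Gauss lemma, the metric of $M$ pulls back to $dt^2+|\cdot|_t^2$, where $|y|_t=|A(t)y|$ for $y\in T_wD$ and $A$ is taken along $\gamma_w$. Lemma~\ref{lem-expand} with $T=7\ell$ yields
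\begin{equation}\label{cone}
|y|_t\geq\Lambda^{-1}e^{\lambda(t-s)}|y|_s\quad\mbox{and}\quad
|y|_t\geq\Lambda^{-1}e^{\lambda t}|y|\qquad(\ell\leq s\leq t\leq7\ell).
\end{equation}
We give $\Ca$ this Riemannian metric and the associated length distance. The map $F$ is then a local isometry on the interior of $\Ca$. It need not be injective.

\medskip
\noindent\emph{Step 2. A shortest path across the cone.}
Let $p:=(4\ell,v)$. By \eqref{cone}, a path from $p$ to $[\ell,7\ell]\times\partial D$ has length at least $\Lambda^{-1}e^{\lambda\ell}\delta\geq3\ell$. Thus the whole boundary of $\Ca$ is at distance at least $3\ell$ from $p$. The connected set $\{4\ell\}\times D$ contains $p$ and meets the boundary, so it contains a point $q$ at distance exactly $2\ell$ from $p$. Since $\Ca$ is compact, there is a shortest path
$$
s\in[0,2\ell]\longmapsto(t(s),w(s))
$$
from $p$ to $q$, parametrised by arc length. It stays in the interior, so it is a geodesic, and no proper subsegment of it has conjugate points.

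Let the minimum of $t(s)$ be $4\ell-h$, attained at $s_*$. Then $h\leq s_*\leq2\ell-h$. In particular $h\leq\ell$, and so $t_1:=4\ell-h-b\geq\ell$. By \eqref{cone}, the path $s\mapsto(t_1,w(s))$ has length at most $2\ell\Lambda e^{-\lambda b}\leq1$. Joining its ends to $p$ and $q$ radially, we find that
$$
2\ell\leq2(h+b)+1 .
$$
With \eqref{choice} this gives $h\geq\ell/2$ and
$$
\int_0^{s_*}(1+t'(s))\,ds+\int_{s_*}^{2\ell}(1-t'(s))\,ds=2\ell-2h\leq\frac{\ell\,\delta^2}{16}.
$$
Both integrands are non-negative. Hence there are $s_1\in[\ell/4,\ell/2]$ and $s_2\in[3\ell/2,7\ell/4]$ such that
\begin{equation}\label{angles}
\max\big(1+t'(s_1),\,1-t'(s_2)\big)\leq\delta^2/4\leq1-\cos\delta .
\end{equation}

\medskip
\noindent\emph{Step 3. The maximal level is zero.}
Let $u(s)\in SM$ be the velocity of the geodesic $s\mapsto F(t(s),w(s))$, and let $e(s):=\phi_{t(s)}w(s)$ be the radial vector at the same point. Since $t'=\langle u,e\rangle$, inequality \eqref{angles} says that
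$$
\angle\big(u(s_1),-e(s_1)\big)\leq\delta\quad\mbox{and}\quad\angle\big(u(s_2),e(s_2)\big)\leq\delta .
$$
By \eqref{radial} and Proposition~\ref{prop-level}(iv), we obtain
$$
\mu(u(s_1))=-m\quad\mbox{and}\quad\mu(u(s_2))=m .
$$
On the other hand $\tau\leq\ell/4$, so (R1) shows that $u(s)\notin\Sigma$ for $s_1\leq s\leq s_2$. The level is therefore constant on this interval, and $m=0$. We have proved that $\mu\leq0$ over $B(x,r/2)$.

\medskip
\noindent\emph{Step 4. The lower bound.}
By Proposition~\ref{prop-level}(iii), we now have $-2n\leq\mu\leq0$ over $B(x,r/2)$. Let $v\in S_xM$ be arbitrary. On the interval $[-r/2,0]$, of length at least $100n\ell$, the monotone function $t\mapsto\mu(\phi_tv)$ takes at most $4n+1$ values. It is thus constant on some subinterval of length $3\ell$. Lemma~\ref{lem-odd} provides a time $t$ in this subinterval with
$$
\mu(v)\geq\mu(\phi_tv)=-\mu(-\phi_tv)\geq0 .
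$$
Hence $\mu(v)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo-1}]
Along a segment with tame endpoints, the level is monotone and vanishes at both ends. It has no jump, so the interior of the segment avoids $\Sigma$, and (i) follows from Lemma~\ref{lem-product}. Assertion (ii) follows from Proposition~\ref{prop-max} and Lemma~\ref{lem-volume}.
\end{proof}

\section{Uniform estimates}\label{sec-unif}

It remains to check (R1) and (R2) under our hypotheses. We use the index form
$$
\Ia(V):=\int\big(|V'|^2-\langle R_vV,V\rangle\big)\,dt
$$
on normal fields. On a segment without conjugate points, it is non-negative on the fields that vanish at both ends, and it is minimised by the Jacobi field among all fields with given end values. The first lemma is a quantitative form of Lemma~3 in~\cite{knieper-2}, combined with Green's bound~\cite{green}.

\begin{lem}\label{lem-lower}
Let $k>0$, $\tau:=3+\lambda^{-1}\log(2C(k+1))$ and $\kappa:=2(k+2)$. If the sectional curvature is at least $-k^2$ on $B(x,\tau)$, then {\rm (R1)} holds at $x$.
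\end{lem}
\begin{proof}
Assume that $\gamma_v$ has no conjugate points on $[-\tau,\tau]$. Set $t_0:=1-\tau\leq-2$, and let $J$ be a normal Jacobi field on $[t_0,0]$. On an interval of length one, the field $z\sinh(kt)/\sinh k$ joins $0$ to $z$, and its index form is at most $k\coth k\,|z|^2\leq(k+1)|z|^2$. Two such fields inside $[t_0,0]$ form a competitor for $J$. Two such fields outside $[t_0,0]$ extend $J$ to a field that vanishes at $-\tau$ and $1$. These comparisons give
$$
|\Ia(J)|\leq(k+1)\big(|J(t_0)|^2+|J(0)|^2\big).
$$
Now $\Ia(J)$ is the quadratic form of the symmetric map $(J(t_0),J(0))\mapsto(-J'(t_0),J'(0))$. This map therefore has norm at most $k+1$. If $\xi=(J(0),J'(0))\in E^u(v)$, then $|J(t_0)|\leq\Vert\xi\Vert/(2(k+1))$ by \eqref{anosov}, and
$$
\Vert\xi\Vert\leq|J(0)|+(k+1)\big(|J(0)|+|J(t_0)|\big)\leq(k+2)|J(0)|+\tfrac12\Vert\xi\Vert .
$$
Hence $\rho(v)\leq\kappa$.
\end{proof}

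\begin{lem}\label{lem-free}
Under condition {\rm (a)} of Theorem~\ref{theo-2}, there are $\tau$ and $\kappa$ such that {\rm (R1)} holds at every point at distance greater than $\tau$ from $Z$.
\end{lem}
\begin{proof}
Along a geodesic, let $P(t)$ be the projection of $N$ onto $E^u$ parallel to $E^s$, with blocks $P_{11},P_{12},P_{21},P_{22}$. The invariance of the splitting and the Jacobi equation give the first of the identities
\begin{equation}\label{blocks}
P_{12}'=P_{22}-P_{11}\quad\mbox{and}\quad P_{11}^{\top}=I-P_{22}.
\end{equation}
The second follows from $\omega(P\xi,\eta)=\omega(\xi,(I-P)\eta)$, which holds because both bundles are Lagrangian. The curvature does not appear in \eqref{blocks}. By (a) and \eqref{flip}, the maps $P$ are uniformly bounded and equicontinuous along the segments that avoid $Z$.

Suppose that the lemma fails. Then for each integer $j\geq3$ there is $v_j$ with $\rho(v_j)>j$ such that $\gamma_{v_j}$ avoids $Z$ and has no conjugate points on $[-j,j]$. After passing to a subsequence, the corresponding maps $P^j$ converge uniformly on $[-1,1]$ to a map $P$, which again satisfies \eqref{blocks}. Since $\rho(v_j)\to\infty$, there is a unit vector $z$ such that $P(0)$ fixes $(0,z)$. By \eqref{blocks}, the function $f(s):=\langle P_{12}(s)z,z\rangle$ satisfies
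\begin{equation}\label{f}
f(0)=0\quad\mbox{and}\quad f'(0)=1 .
\end{equation}

Fix $s\in[-1,1]$. At time $s$ on $\gamma_{v_j}$, consider the unstable vector $\xi:=P^j(s)(0,z)$ and the stable vector $\xi-(0,z)$. Let $V$ be the Jacobi field of the first for $t\leq s$, and of the second for $t\geq s$. Then $V$ is continuous, with $V(s)=P^j_{12}(s)z$ and $V'(s^-)-V'(s^+)=z$. Let $\chi$ equal $1$ on $[1-j,j-1]$ and decrease linearly to $0$ at $\pm j$. Integration by parts gives
$$
0\leq\Ia(\chi V)=\langle P^j_{12}(s)z,z\rangle+\int_{-j}^{j}\chi'(t)^2\,|V(t)|^2\,dt .
$$
The last integral tends to zero, by \eqref{anosov} and the bound on $P^j$. Thus $f\geq0$ on $[-1,1]$, which contradicts \eqref{f}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo-2}]
In each case, Lemma~\ref{lem-lower} or Lemma~\ref{lem-free} gives $\tau$ and $\kappa$ such that (R1) holds outside the $\tau$-neighbourhood of $Z$. In cases (a) and (b), equicontinuity on spheres gives a single $\delta$ for which (R2) holds outside $Z$. All points sufficiently far from $Z$ are then tame, and Theorem~\ref{theo-1}(ii) applies.

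In case (c), Lemma~\ref{lem-odd} applies to every $v\in S_xM$ once $x$ is sufficiently far from $Z$. The connected sphere $S_xM$ then avoids $\Sigma$, so $\mu$ is both constant and odd on it. Hence $\mu$ vanishes there, and Lemma~\ref{lem-volume} applies.
\end{proof}

The last lemma follows the usual proof that Anosov bundles are H\"older continuous (see Brin's appendix in~\cite{ballmann}). Tensors are measured in the multilinear operator norm.

\begin{lem}\label{lem-modulus}
Let $k,\kappa\geq1$ and $T:=\lambda^{-1}\log(8C^2\kappa)$. If $|R|\leq k^2$ and $|\nabla R|\leq k_1$ on $B(x,T)$, then {\rm (R2)} holds at $x$ with
$$
\delta:=(L+8\kappa)^{-1},\qquad L:=T\,k^2\,(k_1+4k^2)\,e^{2kT}.
$$
\end{lem}
\begin{proof}
By parallel transport we regard $R_v(t)$ as a map of $T_xM$. Let $\Phi_v(t,s)$ be the propagator of the Jacobi equation on $T_xM\oplus T_xM$. The quantity $k^2|J|^2+|J'|^2$ has logarithmic derivative at most $2k$ in absolute value, so $\Vert\Phi_v(t,s)\Vert\leq ke^{k|t-s|}$.

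Let $v$ move at unit speed in $S_xM$. The variation field satisfies $k|J(t)|\leq e^{k|t|}$ and $|J'(t)|\leq e^{k|t|}$. For the parallel transport of a fixed unit vector, the covariant derivative in the direction of the variation has norm at most $\big|\int_0^tk^2|J|\big|\leq e^{k|t|}$. The derivative of $R_v(t)$ thus has norm at most $(k_1+4k^2)e^{k|t|}$. Duhamel's formula gives
$$
\Vert\Phi_v(-T,0)-\Phi_w(-T,0)\Vert\leq L\,\angle(v,w).
$$

Let $\angle(v,w)\leq\delta$. For unit vectors $\xi\in E^u(w)$ and $\eta\in E^u(v)$, the invariance of $\omega$ gives
$$
|\omega(\xi,\eta)|\leq\Vert\Phi_v(-T,0)\xi\Vert\,\Vert\Phi_v(-T,0)\eta\Vert\leq(C+1)\,Ce^{-\lambda T}\leq\frac1{4\kappa}.
$$
Moreover, $|\omega(\xi,(v,0))|$ and $|\omega((w,0),\eta)|$ are at most $\delta$, and $\omega((w,0),(v,0))=0$. The distance between the orthogonal projections onto two Lagrangian subspaces equals the norm of the pairing $\omega$ between them. Hence
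$$
\Vert\Pi(v)-\Pi(w)\Vert\leq\frac1{4\kappa}+2\delta\leq\frac1{2\kappa}.
$$
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-growth}]
Fix $x\in M$ and let $r\to\infty$. On $B(x,2r)$ we have $|R|\leq k^2$ and $|\nabla R|\leq k_1$, with $1\leq k=O((\log r)^{\alpha/2})$ and $k_1=O(r^\beta)$. Take $\tau$ and $\kappa$ from Lemma~\ref{lem-lower}, and then $T$ and $\delta$ from Lemma~\ref{lem-modulus}. Both $\tau$ and $T$ are $O(\log\log r)$. For large $r$, every point of $B(x,r)$ is therefore $(\tau,\kappa,\delta)$-regular. Since $\alpha<2$ we have $kT=o(\log r)$, so $\delta^{-1}\leq r^{\beta+o(1)}$. The radius \eqref{radius} is thus at most $r^{3\beta+o(1)}$, which is eventually smaller than $r$. Every point of $M$ is tame, and Theorem~\ref{theo-1} applies.
\end{proof}

\begin{rem}
Condition {\rm (R2)} has two uses. It bounds the number of levels in Step~1, and it identifies the levels of nearby vectors in Steps~1 and~3. A lower curvature bound gives {\rm (R1)}, but we have not been able to derive from it any control of $\delta$. This is what separates our results from the full conjecture of Ma\~n\'e. By Theorem~\ref{theo-1}, in a counterexample the largest $\delta$ for which {\rm (R2)} holds throughout $B(o,r)$, with $\kappa$ as in Lemma~\ref{lem-lower}, would have to be $O\big((r^{-1}\log r)^{1/3}\big)$.
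\end{rem}

\begin{thebibliography}{99}

\bibitem{assouline}
R. Assouline and M. Mazzucchelli. Klingenberg's theorem on Anosov geodesic flows. arXiv:2608.09668 (2026).

\bibitem{ballmann}
W. Ballmann. \emph{Lectures on Spaces of Nonpositive Curvature}, with an appendix by M. Brin. DMV Seminar 25, Birkh\"auser (1995).

\bibitem{bishop}
A. N. Bishop and P. Del Moral. An explicit Floquet-type representation of Riccati aperiodic exponential semigroups. \emph{Internat. J. Control} 94 (2021).

\bibitem{delmoral}
P. Del Moral and E. Horton. A note on Riccati matrix difference equations. \emph{SIAM J. Control Optim.} 60 (2022).

\bibitem{eberlein}
P. Eberlein. When is a geodesic flow of Anosov type? I. \emph{J. Differential Geom.} 8 (1973), 437--463.

\bibitem{ggsu}
C. R. Graham, C. Guillarmou, P. Stefanov and G. Uhlmann. X-ray transform and boundary rigidity for asymptotically hyperbolic manifolds. \emph{Ann. Inst. Fourier} 69 (2019).

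\bibitem{green}
L. W. Green. A theorem of E. Hopf. \emph{Michigan Math. J.} 5 (1958), 31--34.

\bibitem{klingenberg}
W. Klingenberg. Riemannian manifolds with geodesic flow of Anosov type. \emph{Ann. of Math.} 99 (1974), 1--13.

\bibitem{knieper-1}
G. Knieper. Hyperbolic dynamics and Riemannian geometry. In \emph{Handbook of Dynamical Systems}, Vol. 1A, North-Holland (2002), 453--545.

\bibitem{knieper-2}
G. Knieper. A note on Anosov flows of non-compact Riemannian manifolds. \emph{Proc. Amer. Math. Soc.} 146 (2018). arXiv:1709.05814.

\bibitem{mane}
R. Ma\~n\'e. On a theorem of Klingenberg. In \emph{Dynamical Systems and Bifurcation Theory}, Pitman Res. Notes Math. Ser. 160, Longman (1987), 319--345.

\bibitem{melo}
\'I. Melo and S. Roma\~na. Riemannian manifolds with Anosov geodesic flow do not have conjugate points. arXiv:2008.12898.

\bibitem{paternain}
G. P. Paternain. \emph{Geodesic Flows}. Progress in Mathematics 180, Birkh\"auser (1999).

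\bibitem{souriau}
J.-M. Souriau. Construction explicite de l'indice de Maslov. Applications. In \emph{Group Theoretical Methods in Physics}, Lecture Notes in Physics 50, Springer (1976), 117--148.

\end{thebibliography}

\end{document}
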